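\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\e}{\varepsilon}
\newcommand{\rr}{{\bf R}}
\newcommand{\E}{{\bf E}}
\newcommand{\N}{{\cal N}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\comp}{{\rm comp}^{\rm quant}}
\newcommand{\vol}{{\rm vol}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newenvironment{proof}{\noindent{\bf Proof}\ \ }{\hfill$\blacksquare$\medskip}

\begin{document}

\begin{center}
{\Large\bf Almost Optimal Quantum Solution of Initial-Value Problems\\[2pt]
under a One-Sided Lipschitz Condition}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\noindent
We determine, up to a subpolynomial factor, the quantum complexity of systems of ordinary
differential equations of fixed dimension that satisfy a one-sided Lipschitz condition. The
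right-hand side may have any H\"older regularity $q>0$. On an interval of length $T$, the
$\e$-complexity is $(T\e^{-1/(q+1)})^{1+o(1)}$, uniformly in $T$ as long as the product of $T$ and
the one-sided Lipschitz constant is bounded. This strengthens a theorem of Kacewicz, which requires
$q\geq1$ and has constants that grow exponentially with $T$. The upper bound comes from a new
algorithm that turns any one-step method for a nonexpansive flow into a quantum method in which
local errors essentially do not accumulate.

\section{Introduction}

The quantum complexity of initial-value problems was studied by Kacewicz in \cite{K04,K05,K06}.
For right-hand sides of H\"older regularity $q=r+\rho$, the last of these papers gives the upper
bound $O(\e^{-1/(q+1-\gamma)})$ for every $\gamma\in(0,1)$, while the lower bound is
$\Omega(\e^{-1/(q+1)})$. The randomized counterpart of this theorem was later made sharp
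\cite{HM,Daun}. We know of no published improvement of the quantum bound.

That bound rests on the Lipschitz condition in two ways. It is restricted to $q\geq 1$. Moreover,
its constant is exponential in the product of the Lipschitz constant and the length $T$ of the
interval, even if solutions never move apart. The usual stability hypothesis in numerical analysis
is weaker, namely the one-sided Lipschitz condition. It admits fields that are not Lipschitz, and it
holds with constant zero for dissipative systems.

In this paper we show that the one-sided condition is enough. Theorem~1 gives an algorithm with
$n^{1+o(1)}$ queries whose error on the whole interval is $O((T/n)^{q+1})$. This is the order of
the error of a single Taylor step of length $T/n$. Theorem~2 deduces that the complexity is
$(T\e^{-1/(q+1)})^{1+o(1)}$. The result contains the quantum bound of \cite{K06}, extends it to
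$0<q<1$, and gives the almost optimal, nearly linear dependence on $T$ for dissipative systems.

A new method is needed. In \cite{K06}, the error of a preliminary approximation is multiplied by
the Lipschitz constant and by the length of a subinterval. It thereby becomes negligible, and what
remains is a sum. In our class this product is large or infinite, and we face a long composition of
nonlinear maps. We use the following alternative. In directions in which the flow nearly preserves
distances it is nearly linear, so errors can be summed on a quantum computer. In the other
directions we allow random errors, with a variance that is paid for by the contraction. The two
cases are combined by induction on the number of preserved directions.

\section{Problem definition and known complexity bounds}

Consider the system
\begin{equation}
z'(t)=f(t,z(t)),\quad t\in[a,b],\qquad z(a)=z_a\in\rr^d, \label{ivp}
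\end{equation}
and put $T=b-a$. We write $|\cdot|$ and $\ip{\cdot}{\cdot}$ for the Euclidean norm and inner
product, and $\log$ for the logarithm to base $2$. Let $r\geq0$ be an integer, $\rho\in(0,1]$,
$D_0,\dots,D_r,H>0$ and $\mu\geq0$. The class $F^{r,\rho}_\mu$ consists of all
$f\in C^r(\rr^{1+d},\rr^d)$ with the following properties. The partial derivatives of order
$i\leq r$ of the components of $f$ are bounded by $D_i$, those of order $r$ are H\"older
continuous with exponent $\rho$ and constant $H$, and
\begin{equation}
\ip{f(t,x)-f(t,y)}{x-y}\leq\mu|x-y|^2\qquad\mbox{for all } t,x,y. \label{osl}
\end{equation}
We call $d,r,\rho,D_0,\dots,D_r,H$ the {\it class parameters}, and we set
\[
q=r+\rho>0,\qquad p=q+1 .
\]
Solutions exist by Peano's theorem. By (\ref{osl}), the distance between two of them grows by at
most the factor $e^{\mu(t-s)}$ between times $s$ and $t\geq s$. In particular the solution of
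(\ref{ivp}) is unique.

The autonomous class of \cite{K06}, in which $q\geq1$, is contained in $F^{r,\rho}_\mu$ when $\mu$
is its Euclidean Lipschitz constant. Condition (\ref{osl}) holds with $\mu=0$ if $-f(t,\cdot)$ is
the gradient of a convex function. A scalar example with $q=\rho<1$ is
$f(t,x)=g(t)-{\rm sign}(x)\min\{1,|x|^\rho\}$, where $g$ is bounded and $\rho$-H\"older.

We work in the query model of Heinrich \cite{H02}, as does \cite{K06}. The cost of an algorithm is
the largest number of quantum queries to components of $f$, together with classical evaluations of
these components or their derivatives. Other operations are not counted. The output is a classical
function $\tilde z$ on $[a,b]$. For $\delta\in(0,\frac12)$, the complexity
$\comp(F^{r,\rho}_\mu,\e,\delta)$ is the least cost of an algorithm that achieves
$\sup_t|z(t)-\tilde z(t)|\leq\e$ with probability at least $1-\delta$ for every $f$ in the class.

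We now recall what is known. For $q\geq1$ and a fixed interval, Theorem~2 of \cite{K06} bounds the
quantum complexity by
\begin{equation}
C(\gamma)\,\e^{-1/(q+1-\gamma)}\log\frac1\delta,\qquad \gamma\in(0,1). \label{old}
\end{equation}
Under the same assumptions, the randomized complexity is of exact order $\e^{-1/(q+1/2)}$, by
Heinrich and Milla \cite{HM}; see also Daun \cite{Daun}. Randomized Euler schemes under one-sided
Lipschitz conditions are analyzed in \cite{EKKL,BFP}. Quantum algorithms for dissipative equations
such as \cite{Liu,LiAn} concern a different task: they prepare a state proportional to the solution
of a weakly nonlinear polynomial system. Quantum estimation of nested nonlinear expressions is
studied in \cite{BHSW,SWB} for a constant depth of nesting. In our problem the number of nested
maps grows like a power of $1/\e$ or of $T$.

\section{Main results}

The first theorem describes the error and cost of the algorithm, and the second gives the
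complexity. For $n\geq16$ define $\omega(n)$ by
\[
\log\omega(n)=(\log n)^{1-\sigma}(\log\log n)^{\sigma},\qquad\sigma=2^{-d-1}.
\]
Every fixed power of $\omega(n)$ is $n^{o(1)}$.

\begin{theorem}
There exist constants $C_1,C_2$, depending only on the class parameters, such that for all
$\mu\geq0$, $T>0$, $n\geq16$ and $\delta\in(0,\frac12)$ there is a quantum algorithm with the
following properties.

\noindent(i) For each $f\in F^{r,\rho}_\mu$, with probability at least $1-\delta$,
\[
\sup_{t\in[a,b]}|z(t)-\tilde z(t)|\leq C_1e^{\mu T}\,(T/n)^{q+1}.
\]
(ii) The algorithm uses only values of $f$, and its cost is at most
$n\,\omega(n)^{C_2}\log(1/\delta)$.
\end{theorem}
\begin{proof}
The algorithm is defined in Section~4 and analyzed in Section~5.
\end{proof}

The constants do not depend on the interval. Hence for $\mu=0$ the error depends on $T$ and $n$
only through the step size $T/n$.

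\begin{theorem}
Let $q>0$ and $\mu T\leq\mu_0$, and put $N=T\e^{-1/(q+1)}$. There exist $c_1,c_2,\e_0>0$,
depending only on $\mu_0$ and the class parameters, such that for
$0<\e\leq\e_0\min\{1,T\}^{q+1}$ and $\delta\in(0,\frac12)$
\begin{equation}
c_1N\ \leq\ \comp(F^{r,\rho}_\mu,\e,\delta)\ \leq\ N\,\omega(N)^{c_2}\log\frac1\delta .
\label{new}
\end{equation}
\end{theorem}
\begin{proof}
For small $\e_0$ we have $N\geq16$. The upper bound follows from Theorem~1 with
$n=\max\{16,\lceil(C_1e^{\mu_0})^{1/p}N\rceil\}$.

The lower bound is the usual reduction to integration \cite{Novak,K04}. We include it to show the
dependence on $T$. Let $h=T/m\leq1$ with $m$ an integer, and let $\varphi$ be a smooth function
supported in $(0,1)$ with integral $c_\varphi>0$. For $x\in\{0,1\}^m$, let $f_x$ have the first
component
\[
h^q\sum_{i=0}^{m-1}x_i\,\varphi\big((t-a)/h-i\big),
\]
the other components being zero. If $\varphi$ is scaled by a small constant depending on the class
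parameters, then all $f_x$ lie in $F^{r,\rho}_0$. The first component of $z(b)-z_a$ equals
$c_\varphi h^p\sum_i x_i$.

Take $m=\lfloor T(c_\varphi/(3\e))^{1/p}\rfloor$. For small $\e_0$ this gives $m\geq1$, $h\leq1$
and $c_\varphi h^p\geq3\e$. An $\e$-approximation then determines the parity of $x$. A value of
$f_x$ or of a derivative depends on at most one bit, so each call is simulated by two queries to
$x$. Computing parity with error probability below $\frac12$ requires $m/2$ quantum queries
\cite{BBCMW,FGGS}. The cost is therefore at least $m/4\geq c_1N$.
\end{proof}

For a fixed interval, (\ref{new}) gives (\ref{old}) for all $q>0$. The same functions $f_x$ show
that the speed-up over classical methods is polynomial. If $x$ is uniformly random, then $m/2$
classical evaluations leave a variance of at least $c_\varphi^2h^{2p}m/8$. A randomized algorithm
with root mean square error $\e$ thus needs $\Omega(N^{1+1/(2q+1)})$ evaluations.

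\section{Algorithms in the quantum setting}

We first normalize the problem and collect the tools. We then define algorithms
$A_d,A_{d-1},\dots,A_0$, each in terms of itself and the preceding one. The algorithm $A_k$ is meant
for problems in which $k$ nearly preserved directions are known. The last one, $A_0$, applies to
every problem. From now on, $c$ denotes positive constants that depend only on $d$ and $q$ and may
change from line to line.

\subsection{Normalization and tools}

The derivative $z^{(r+1)}$ of any solution is $\rho$-H\"older, with a constant depending only on
the class parameters. So the Taylor polynomial of degree $r+1$ at $s$ has error at most
$\frac12M(t-s)^p$ on $[s,t]$, where $M$ depends only on these parameters. Each derivative of $f$ in
this polynomial is, uniformly in the class, a limit of difference quotients with at most $2^r$
terms. We can therefore compute a polynomial with error at most $M(t-s)^p$ from at most $c$ values
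of components of $f$, rounded to a sufficiently fine finite grid. We call this computation a
{\it step}, and we take its cost as the unit of cost.

Replace each solution $z$ by $t\mapsto e^{-\mu Tt}z(a+Tt)/(MT^p)$, $t\in[0,1]$, and call the
resulting functions {\it trajectories}. For an interval $J\subset[0,1]$, let $\Phi_J$ map the value
of a trajectory at the left end of $J$ to its value at the right end. Then
\begin{equation}
|\Phi_Jx-\Phi_Jx'|\leq|x-x'|,\qquad\mbox{and a step on $J$ has error at most } |J|^p. \label{flow}
\end{equation}
No other property of the equation will be used.

We need two standard procedures.

\smallskip\noindent
{\it Repetition.} Suppose that a procedure approximates a vector within $\Delta$ with probability
at least $\frac34$. Run it $c\log(1/\delta)$ times. Select a result that lies within $2\Delta$ of
more than half of the results, or the first result if there is none. By Hoeffding's inequality, the
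error is at most $3\Delta$ with probability at least $1-\delta$.

\smallskip\noindent
{\it Quantum mean estimation} (\cite{BHMT}, \cite[Section~2.1]{Mon}). Suppose that a quantum
algorithm outputs a random number $X\in[-1,1]$, and let $m\geq1$. Then $\E X$ can be approximated
within $1/m$, with probability at least $1-\delta$, by $O(m\log(1/\delta))$ runs of the unitary form
of the algorithm and of its inverse.

\smallskip
All algorithms below have finitely many possible histories, and their cost is bounded on every
history. The history can be kept in a quantum register, with the next query point a function of
this register. Thus measurements can be deferred, and the unitary form and its inverse have the
same cost up to a constant factor.

The last tool limits the harm done by wrong approximations. Let $\eta_l=2^{-l}\eta$ for
$l=0,\dots,L$. Given $x_0,\dots,x_L\in\rr^d$, we define the {\it clipped sequence} as follows:
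$v_0=x_0$, and $v_l$ is the point nearest to $x_l$ in the closed ball with center $v_{l-1}$ and
radius $9\eta_l$. Thus $v_l$ depends only on $x_0,\dots,x_l$, and always
$|v_l-v_{l-1}|\leq9\eta_l$.

\begin{fact}
Let $\eta_L\leq\beta\leq\eta$, and suppose that $|x_l-x^*|\leq3\eta_l$ whenever $\eta_l\geq\beta$.
Then $v_l=x_l$ for these $l$, and $|v_L-x^*|\leq24\beta$.
\end{fact}
\begin{proof}
For such $l\geq1$ we have $|x_l-x_{l-1}|\leq9\eta_l$, so no clipping occurs. The last such $l$
satisfies $\eta_l<2\beta$, and the later increments have total length at most $9\eta_l$.
\end{proof}

\subsection{The recursive definition}

Fix a large {\it basic parameter} $n$. Put $B_{d+1}=(\log n)^2$. For $k=d,\dots,0$, the parameters
of $A_k$ are
\begin{equation}
B=B_{k+1},\quad L=\Big\lceil\frac{12p}{q}\sqrt{\log B\,\log n}\Big\rceil,\quad K=2^L,\quad
j_*=\Big\lceil\frac{2p\log n}{qL}\Big\rceil,\quad B_k=K^7B^{12(j_*+1)} . \label{par}
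\end{equation}
We do not display the dependence of $B,L,K,j_*$ on $k$. If $B_{k+1}\leq n$, then
$\log B_k\leq c\sqrt{\log B_{k+1}\log n}$. By downward induction on $k$, for $n\geq n_0(d,q)$ we
have
\begin{equation}
(\log n)^2\leq B\leq n,\qquad L,\,j_*\leq B,\qquad B^{12}\leq K^{q/p}\leq K,\qquad
B_0\leq\omega(n)^c. \label{rel}
\end{equation}

A {\it task} for $A_k$ is a tuple $(I,y,\Delta,u)$. It asks for $\Phi_Iy$ within $\Delta$. The
{\it hint} $u=(u^1,\dots,u^k)$ consists of $k$ vectors of norm at most one. The {\it size} of the
task is $\nu=|I|\Delta^{-1/p}$. If $\nu\leq1$, then $A_k$ makes one step, which solves the task by
(\ref{flow}).

Let $\nu>1$. Divide $I$ into $K$ equal intervals $I_i=[t_i,t_{i+1}]$, $0\leq i<K$, and put
\[
\Phi_i=\Phi_{I_i},\qquad \eta=\Delta/B^6,\qquad\eta_l=2^{-l}\eta\quad(0\leq l\leq L),\qquad
R=\Delta/10 .
\]
A {\it call of level $l$ at $x$ on $I_i$} is an application of $A_k$ to $(I_i,x,\eta_l,u_i)$, where
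the hint $u_i$ is computed in Stage~1. Different calls use independent randomness. One {\it run} of
$A_k$ has three stages.

\medskip\noindent
{\bf Stage 1: a rough trajectory and the hints.} Put $y_0=y$, $u_0=u$ and
$y_0^m=y+K^5\Delta u^m$ for $m=1,\dots,k$. For $i=0,\dots,K-1$, obtain $y_{i+1}$ and $y_{i+1}^m$ by
calls of level $0$ on $I_i$ at $y_i$ and $y_i^m$. Let $u_{i+1}^m$ be the point of the unit ball
nearest to $(y^m_{i+1}-y_{i+1})/(K^5\Delta)$.

\medskip\noindent
{\bf Stage 2: summation of errors in the known directions.} The results of Stage~1 are now fixed.
For each $i$, consider the random sequence consisting of $y_{i+1}$ followed by the results of calls
of levels $1,\dots,L$ at $y_i$ on $I_i$. Denote its clipped sequence by $v_{i,0},\dots,v_{i,L}$.
For all $m$, all $l\geq1$ and all dyadic blocks $G\subset\{0,\dots,K-1\}$, we approximate
\begin{equation}
\sum_{i\in G}\E\ip{u^m_{i+1}}{v_{i,l}-v_{i,l-1}} \label{block}
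\end{equation}
within $9\eta$, with failure probability at most $K^{-3}$. If $|G|<2^l$, zero is such an
approximation. Otherwise we apply quantum mean estimation, with accuracy $2^l/|G|$, to
$\ip{u^m_{i+1}}{v_{i,l}-v_{i,l-1}}/(9\eta_l)$, where $i$ is uniform in $G$. Only calls of levels
at most $l$ are executed for this purpose.

For $i\leq K$, the set $\{0,\dots,i-1\}$ is a disjoint union of at most $L$ dyadic blocks. Let
$\tau_i^m$ be the sum of the approximations over these blocks and over $l$. Let $P_i$ be the
orthogonal projection onto the span of $u_i^1,\dots,u_i^k$, and let $Q_i={\rm Id}-P_i$. Define
$\hat z_i\in y_i+P_i\rr^d$ by
\[
\ip{u_i^m}{\hat z_i-y_i}=\tau_i^m,\qquad m=1,\dots,k .
\]
If the $u_i^m$ are linearly dependent, put $\hat z_i=y_i$ instead. For $k=d$ the run ends here with
the result $\hat z_K$.

\medskip\noindent
{\bf Stage 3: the remaining directions.} Let $k<d$. Fix a finite subset $\N$ of the unit ball such
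that every point of the ball is within $1/10$ of $\N$. We follow a {\it cloud} of $|\N|$ particles,
initially $y+R\N$. For $i=0,\dots,K-1$ we proceed as follows.

If the image of the cloud under $Q_i$ has diameter less than $R/4$, we {\it restart}: we replace
the cloud by
\begin{equation}
P_i\hat z_i+Q_ix+R\N, \label{restart}
\end{equation}
where $x$ is its first particle. Since $Q_i\neq0$, that diameter is now at least $R/4$ in either
case. For each particle $x$ we can thus choose a {\it partner} $x'$ in the cloud with
$|Q_i(x'-x)|\geq R/8$. All particles are then moved simultaneously across $I_i$, each in two parts.

{\it Prediction.} Let $u^{k+1}=(x'-x)/|x'-x|$. For $l=0,\dots,L$, apply $A_{k+1}$ to the task
\begin{equation}
\big(I_i,\ x+\eta_lu^{k+1},\ \eta_l/B^3,\ (u_i^1,\dots,u_i^k,u^{k+1})\big), \label{pred}
\end{equation}
using repetition with $\delta=K^{-3}$. Let $\pi$ be the last term of the clipped sequence of these
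$L+1$ results.

{\it Correction.} Draw a level $\ell$, equal to $l\in\{1,\dots,L\}$ with probability $2^{-l}$ and
to $0$ with probability $2^{-L}$. For $l\leq\ell$, let $x_l$ be the result of a call of level $l$
at $x$ on $I_i$. Replace $x_l$ by $\pi$ if $|x_l-\pi|\leq2\eta_l$. Let $v_0,\dots,v_\ell$ be the
clipped sequence of the points so obtained. The new position of the particle is
\begin{equation}
v_0+2^\ell(v_\ell-v_{\ell-1})\quad\mbox{if }\ell\geq1,\qquad v_0\quad\mbox{if }\ell=0. \label{move}
\end{equation}

The result of the run is the first particle at time $t_K$. To bound the cost, we draw the $K|\N|$
levels in advance. If the sum of the numbers $2^\ell$ exceeds $100(L+1)K|\N|$, the run is
{\it abandoned} and returns $y$.

\medskip
Finally, $A_k$ applies repetition to its runs, with accuracy $\Delta/3$ and $\delta=K^{-3}$. This
completes the definition. The algorithm of Theorem~1 applies $A_0$ on dyadic intervals, as
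described at the end of Section~5.

Several ingredients come from earlier work. Recursion on subintervals combined with quantum
summation is the scheme of \cite{K06}. Stage~2 is a quantum multilevel estimator in the sense of
\cite{An}, with quantum subroutines at each level as in \cite{BHSW}. Formula (\ref{move}) is a
truncated single-term estimator of Rhee and Glynn \cite{RG}. In Section~5, distances to nearly
opposite points serve as coordinates, as they do for the strainers of Burago, Gromov and Perelman
\cite{BGP}.

\section{Performance analysis}

We begin by saying precisely what nearly preserved directions are. The {\it tube} of radius $W$
around a trajectory $z$ on $I$ is the set of pairs $(t,x)$ with $t\in I$ and $|x-z(t)|\leq W$. By
(\ref{flow}), a trajectory that starts in the tube stays in it. A {\it $k$-frame with tolerance
$\alpha$} on the tube consists of unit vectors $e^1(t),\dots,e^k(t)$, $t\in I$, and a {\it loss}
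$\Lambda(J,x)\geq0$, defined for $J=[s,t]\subset I$ and $(s,x)$ in the tube. We require that
\begin{align}
&\Lambda([s,t'],x)=\Lambda(J,x)+\Lambda([t,t'],\Phi_Jx)\qquad(t\leq t'\in I),\label{f1}\\
&|\Lambda(J,x)-\Lambda(J,x')|\leq\alpha|x-x'|,\label{f2}\\
&\big|\ip{e^m(t)}{\Phi_Jx'-\Phi_Jx}-\ip{e^m(s)}{x'-x}\big|\leq\Lambda(J,x)+\alpha|x-x'|
\label{f3}
\end{align}
for all $m$ and all $(s,x),(s,x')$ in the tube. We write $\vol\,e(t)$ for the square root of the
Gram determinant of $e^1(t),\dots,e^k(t)$.

A task $(I,y,\Delta,u)$, where $I$ has left end $s$, is {\it admissible for $A_k$} if its size is at
most $n$, and the tube of radius $B_k\Delta$ around the trajectory from $y$ carries a $k$-frame with
tolerance $1/B_k$ such that
\begin{equation}
\Lambda(I,y)\leq\Delta/B_k,\qquad1-\ip{u^m}{e^m(s)}\leq1/B_k\ \ (1\leq m\leq k),\qquad
\vol\,e(s)\geq40^{-k}. \label{adm}
\end{equation}
The algorithm does not know the frame. For $k=0$ every task of size at most $n$ is admissible, with
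$\Lambda=0$.

\begin{lemma}
Let $n\geq n_0(d,q)$ and $0\leq k\leq d$. On an admissible task, $A_k$ has error at most $\Delta$
with probability at least $1-K^{-3}\geq\frac34$. On any task of size $\nu\leq n$, admissible or not,
its cost is at most $B_k\max\{1,\nu\}$.
\end{lemma}

We prove the lemma by downward induction on $k$. Fix $k$, and if $k<d$ assume the lemma for $k+1$.
We use (\ref{rel}) freely, and we take $n_0$ so large that $B$ exceeds the constants that occur.

\subsection{Error bounds}

Fix an admissible task, called the {\it root}, together with its tube and frame. Let $W$ be the
radius of the tube, and let $\alpha=1/B_k$. This one frame serves for the whole recursion of $A_k$.

The frame does not degenerate. Let $v^m(t)=(\Phi_{[s,t]}(y+We^m(s))-\Phi_{[s,t]}y)/W$, so that
$|v^m(t)|\leq1$. By (\ref{f3}) and (\ref{adm}), the number $\ip{e^{m'}(t)}{v^m(t)}$ is within
$2\alpha$ of $\ip{e^{m'}(s)}{e^m(s)}$. Taking $m'=m$ gives $|v^m(t)-e^m(t)|\leq2\sqrt\alpha$. Hence
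the entries of the Gram matrix stay within $4\sqrt\alpha$ of their initial values, and
\begin{equation}
\vol\,e(t)\geq\tfrac12\,40^{-k}\qquad\mbox{on the root interval}. \label{vol}
\end{equation}

Put $\theta_j=B^{12(j-j_*-1)}$ for $0\leq j\leq j_*$. Consider a task $(I,y,\Delta,u)$ on a
subinterval of the root interval, with left end $s$. We call it {\it $j$-good} if the ball of radius
$4K^5\Delta$ around $y$ lies in the section of the root tube at time $s$, and
\begin{equation}
\Lambda(I,y)\leq\theta_j\Delta,\qquad1-\ip{u^m}{e^m(s)}\leq(j+1)K^{-4}\ \ (1\leq m\leq k),\qquad
\nu\leq nK^{-jq/(2p)}. \label{good}
\end{equation}
The root is $0$-good by (\ref{par}). We show by downward induction on $j$ that $A_k$ solves every
$j$-good task with probability at least $1-K^{-3}$. This is clear if $\nu\leq1$, and in particular
for $j=j_*$. So fix a $j$-good task with $\nu>1$, and assume the claim for $j+1$.

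Let $z_i=\Phi_{[t_0,t_i]}y$, $e_i^m=e^m(t_i)$, $w=2K^5\Delta$, and
\[
\beta_i=\frac{\Lambda(I_i,z_i)+\alpha w}{\theta_{j+1}}+\frac\eta K .
\]
By (\ref{f1}) and (\ref{good}), $\sum_i\Lambda(I_i,z_i)/\theta_{j+1}\leq\Delta/B^{12}$. By
(\ref{par}), also $K\alpha w/\theta_{j+1}\leq\Delta/B^{12}$. Consequently
\begin{equation}
\eta_L\leq\beta_i\leq\eta,\qquad\sum_i\beta_i\leq2\eta,\qquad
\Lambda(I_i,x)\leq\theta_{j+1}\beta_i\leq\beta_i\ \ \mbox{if }|x-z_i|\leq w, \label{beta}
\end{equation}
where the last bound uses (\ref{f2}). The size $\nu_l$ of a call of level $l$, and the size $\nu'$ of
any task (\ref{pred}), satisfy
\begin{equation}
\nu_l=\frac\nu K(2^lB^6)^{1/p}\leq\nu B^6K^{-q/p}\leq\nu K^{-q/(2p)},\qquad
\nu'\leq\nu B^9K^{-q/p}\leq\nu . \label{size}
\end{equation}
Also $w+4K^5\eta_l\leq4K^5\Delta$. It follows that a call of level $l$ at $x$ on $I_i$ is a
$(j+1)$-good task whenever
\begin{equation}
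|x-z_i|\leq w,\qquad\eta_l\geq\beta_i,\qquad1-\ip{u_i^m}{e_i^m}\leq(j+2)K^{-4}\ \ (1\leq m\leq k).
\label{safe}
\end{equation}
We say that such a call is {\it safe}. By the inductive assumption it {\it succeeds}, that is, has
error at most $\eta_l$, with probability at least $1-K^{-3}$. Nothing will be assumed about the
results of the other calls.

\begin{fact}
Each call in Stage~1 is safe if the earlier ones succeed. If all of them succeed, then all hints
$u_i$ satisfy the last condition in (\ref{safe}), and $|u_i^m-e_i^m|\leq1/K$. If, in addition, all
sums (\ref{block}) are approximated within $9\eta$, then
\begin{equation}
|P_i(\hat z_i-z_i)|\leq R/2,\qquad i=0,\dots,K. \label{rigid}
\end{equation}
\end{fact}
\begin{proof}
Suppose that the calls on $I_0,\dots,I_{i-1}$ succeed, and let $z_i^m=\Phi_{[t_0,t_i]}y_0^m$. By
(\ref{flow}), both $|y_i-z_i|$ and $|y_i^m-z_i^m|$ are at most $K\eta$. So $y_i$ and $y_i^m$ lie
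within $w$ of $z_i$. The vector $(z_i^m-z_i)/(K^5\Delta)$ belongs to the unit ball, and it is within
$2K^{-4}/B^6$ of $u_i^m$. Applying (\ref{f3}) to $y$ and $y_0^m$, we get
\[
1-\ip{u_i^m}{e_i^m}\leq(j+1)K^{-4}+K^{-5}+\alpha+2K^{-4}/B^6\leq(j+2)K^{-4}.
\]
Thus the calls on $I_i$ are safe. Since $|u_i^m|\leq1$, we also have
$|u_i^m-e_i^m|^2\leq2(j+2)K^{-4}\leq K^{-2}$.

Put $\zeta_i=\Phi_iy_i-y_{i+1}$, so that $|\zeta_i|\leq\eta$ and
$z_{i+1}-y_{i+1}=(\Phi_iz_i-\Phi_iy_i)+\zeta_i$. By (\ref{f3}),
\[
\big|\ip{e^m_{i+1}}{z_{i+1}-y_{i+1}}-\ip{e_i^m}{z_i-y_i}-\ip{e^m_{i+1}}{\zeta_i}\big|\leq\beta_i .
\]
We sum these inequalities and then replace the vectors $e$ by the hints, which adds at most
$2\eta$. This gives
\[
\Big|\ip{u_i^m}{z_i-y_i}-\sum_{i'<i}\ip{u^m_{i'+1}}{\zeta_{i'}}\Big|\leq4\eta .
\]
We always have $|v_{i,L}-\Phi_iy_i|\leq10\eta$. If the safe calls among those defining $v_{i,L}$
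succeed, Fact~1 improves this to $24\beta_i$. Since $v_{i,0}=y_{i+1}$,
\[
\sum_i\Big|\zeta_i-\sum_{l=1}^L\E(v_{i,l}-v_{i,l-1})\Big|
\leq\sum_i\big(24\beta_i+10\eta LK^{-3}\big)\leq49\eta .
\]
The approximation of the sums (\ref{block}) contributes at most $9L^2\eta$ to the error of
$\tau_i^m$. Altogether $|\ip{u_i^m}{\hat z_i-z_i}|\leq62L^2\eta$. Here we have used that, by
(\ref{vol}) and $|u_i^m-e_i^m|\leq1/K$, the Gram determinant of the hints is bounded below by a
positive constant. For the same reason $|P_i(\hat z_i-z_i)|\leq cL^2\eta\leq c\Delta/B^4\leq R/2$.
\end{proof}

For $k=d$ we have $P_K={\rm Id}$, so (\ref{rigid}) bounds the error of the run. Now let $k<d$, and
assume that the conclusions of Fact~2 hold. Consider a particle $x$ and its partner $x'$ at time
$t_i$, and suppose that
\begin{equation}
|x-z_i|\leq2.1R,\qquad|x'-x|\leq2.2R . \label{near}
\end{equation}
The contraction of this pair across $I_i$ is
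\[
\lambda=\lambda_x=|x'-x|-|\Phi_ix'-\Phi_ix|\geq0 .
\]
The next fact says that a pair with small contraction supplies one more preserved direction.

\begin{fact}
If (\ref{near}) holds and $\eta_l\geq2B^4(\lambda+\beta_i)$, then the task (\ref{pred}) is admissible
for $A_{k+1}$.
\end{fact}
\begin{proof}
Let $x(t)$, $x'(t)$ and $o(t)$, $t\in I_i$, be the trajectories that start at $x$, $x'$ and
$x+\eta_lu^{k+1}$. Put $a_-=|o(t)-x(t)|$ and $a_+=|x'(t)-o(t)|$. These distances are nonincreasing.
At time $t_i$ both are at least $\eta_l$, and their sum is $|x'-x|$. At all times
\[
|x'-x|\geq a_-+a_+\geq|x'(t)-x(t)|\geq|x'-x|-\lambda .
\]
So $a_-+a_+$ decreases by at most $\lambda$, and $a_\pm\geq\eta_l/2$. Consider the unit vectors
$e^{k+1}(t)=(x'(t)-o(t))/a_+$ and $\bar e(t)=(o(t)-x(t))/a_-$. We have
\[
a_-a_+|e^{k+1}(t)-\bar e(t)|^2=(a_-+a_+)^2-|x'(t)-x(t)|^2\leq2\lambda(a_-+a_+).
\]
Hence $|e^{k+1}(t)-\bar e(t)|^2\leq8\lambda/\eta_l\leq4/B^4$.

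The tube required for admissibility has radius $\eta_l/B^2$ around $o(t)$, and it lies in the root
tube. On it define $\psi_-(t,v)=|v-x(t)|$ and $\psi_+(t,v)=|v-x'(t)|$. Both functions are
nonincreasing along trajectories. Their gradients in $v$ are within $4/B^2$ of $\bar e(t)$ and
$-e^{k+1}(t)$, respectively. Therefore, on each section of the tube,
\[
\psi_++\ip{e^{k+1}(t)}{\cdot}\ \mbox{ is $4B^{-2}$-Lipschitz},\qquad
\psi_-+\psi_+\ \mbox{ is $10B^{-2}$-Lipschitz}.
\]
Let $\Lambda'(J,v)$ be the decrease of $\psi_-+\psi_+$ across $J$ along the trajectory from $v$. It
satisfies (\ref{f1}), and it satisfies (\ref{f2}) with constant $20/B^2$.

Take two starting points $v,v'$. Up to an error $8|v-v'|/B^2$, the left side of (\ref{f3}) for
$m=k+1$ is the absolute difference of the decreases of $\psi_+$ along their trajectories. These
decreases lie in $[0,\Lambda'(J,v)]$ and $[0,\Lambda'(J,v')]$. That left side is therefore at most
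$\Lambda'(J,v)+28|v-v'|/B^2$. Thus $e^1,\dots,e^{k+1}$ and $\Lambda+\Lambda'$ form a $(k+1)$-frame
with tolerance $\alpha+28/B^2\leq1/B$.

It remains to check the size and (\ref{adm}). The size is at most $n$ by (\ref{size}). The loss along
$o(t)$ is at most $\beta_i+\lambda\leq(\eta_l/B^3)/B$. The first $k$ hints are accurate enough by
Fact~2, and $u^{k+1}=e^{k+1}(t_i)$. Finally, $|Q_iu^{k+1}|\geq(R/8)/(2.2R)>1/18$. By (\ref{vol}) and
Fact~2, the distance from $u^{k+1}$ to the span of $e_i^1,\dots,e_i^k$ is at least
$1/18-c/K\geq1/20$. The new volume is therefore at least $40^{-k-1}$.
\end{proof}

To analyze Stage~3 we use an {\it ideal run}. It is never abandoned. Whenever a safe call in Stage~3
fails, its result is replaced by the exact value. The same is done when an admissible task
(\ref{pred}) has error greater than $3\eta_l/B^3$ after repetition. In Section~5.2 we compare the
ideal run with the real one.

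\begin{fact}
Assume (\ref{near}). In the ideal run, the position (\ref{move}) equals $\Phi_ix+\xi_x$, where,
conditionally on the history before the move,
\begin{equation}
|\xi_x|\leq12\eta,\qquad|\E\xi_x|\leq24\beta_i,\qquad
\E|\xi_x|^2\leq c\,\eta B^4(\lambda_x+\beta_i). \label{noise}
\end{equation}
\end{fact}
\begin{proof}
Put $\kappa=48B^4(\lambda+\beta_i)$. Let $\eta_l\geq\kappa/24$. By Fact~3 and (\ref{flow}), the
result for the task (\ref{pred}) is within $\eta_l+3\eta_l/B^3\leq3\eta_l$ of $\Phi_ix$. Fact~1 gives
\begin{equation}
|\pi-\Phi_ix|\leq\kappa\qquad\mbox{if }\kappa\leq\eta . \label{pi}
\end{equation}

Imagine that the calls in the correction are made at all levels $0,\dots,L$, independently of
$\ell$. This does not change (\ref{move}), and the mean of (\ref{move}) over $\ell$ is $v_L$. If
$\eta_l\geq\beta_i$, the call of level $l$ is safe. Its result, even after a replacement by $\pi$, is
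then within $3\eta_l$ of $\Phi_ix$. Fact~1 yields the bound on $\E\xi_x$. Moreover
$|\xi_x|\leq3\eta+9\cdot2^\ell\eta_\ell=12\eta$.

If $\eta_l\geq\kappa$, then (\ref{pi}) shows that the replacement is made, and $v_l=\pi$ by Fact~1.
So $v_l-v_{l-1}=0$ for all such $l\geq1$, and $|v_0-\Phi_ix|\leq3\min\{\eta,\kappa\}$. Hence
\[
\E|\xi_x|^2\leq18\eta\kappa+2\sum_{l:\,\eta_l<\kappa}2^l(9\eta_l)^2
=18\eta\kappa+162\,\eta\sum_{l:\,\eta_l<\kappa}\eta_l\leq342\,\eta\kappa .
\]
\end{proof}

\subsection{Probability and cost}

We first show that, in the ideal run, contraction absorbs the noise (\ref{noise}). Consider one
cloud, from its creation until the next restart or until $t_K$. Suppose that at its creation its
center is within $R$ of the exact trajectory $z_i$. This is true for the first cloud. To each
particle $x$ attach a copy $\bar x$ that starts at the same point and follows the exact flow. Put
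\[
S=\sum_x|x-\bar x|^2+\frac1{400|\N|^2}\sum_{\{x,x''\}}|x-x''|^2,
\]
where the second sum is over all unordered pairs of particles. Initially $S\leq R^2/200$.

The copies stay within $2R$ of each other and of $z_i$, and one of them stays within $R/10$ of
$z_i$. As long as $S<R^2/100$, each particle is within $R/10$ of its copy. Then (\ref{near}) holds
for every particle, and some particle is within $R/5$ of $z_i$. If a restart occurs at such a time,
then $|Q_i(x-z_i)|\leq R/4+R/5$ in (\ref{restart}). Together with (\ref{rigid}), this shows that the
new center is again within $R$ of $z_i$. Thus no error accumulates over the restarts. If $S$ never
reaches $R^2/100$, the result of the run is within $2.1R<\Delta/3$ of $z_K$.

Let $S_i<R^2/100$ be the value of $S$ before the moves across $I_i$, and put
$\bar\lambda=\sum_x\lambda_x$. Applying $\Phi_i$ to all particles and copies increases no term of
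$S$. The squared distance between a particle $x$ and its partner decreases by at least
$R\lambda_x/8$, and each pair arises in this way at most twice. Hence
\[
S_{i+1}\leq S_i-c_0R\bar\lambda+Z,\qquad c_0=1/(6400|\N|^2),
\]
where $Z$ is the change of $S$ caused by adding the vectors $\xi_x$. This change is the sum of two
forms in the $\xi_x$. One is linear, with coefficients of norm at most $cR$ that are determined by
the history. The other is quadratic and bounded by $c\sum_x|\xi_x|^2$. With
$V=\eta B^4(\bar\lambda+\beta_i)$, Fact~4 gives, conditionally on the history,
\[
|Z|\leq cR\eta,\qquad\E Z\leq cR\beta_i+cV,\qquad\E Z^2\leq cR^2V .
\]
Let $\chi=1000L/R^2$. Then $|\chi Z|\leq cL/B^6\leq1$. Since $e^t\leq1+t+t^2$ for $|t|\leq1$, and
since $L\eta B^4\leq10R/B$, we obtain
\[
\E e^{\chi Z}\leq\exp\big(\chi(cR\beta_i+cLV)\big)\leq\exp\big(\chi(c_0R\bar\lambda+c'R\beta_i)\big)
\]
with a constant $c'$. So $\exp(\chi S_i-c'\chi R\sum_{i'<i}\beta_{i'})$ is a positive
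supermartingale, when stopped at the end of the life of the cloud or when $S$ first reaches
$R^2/100$. By (\ref{beta}), $c'\chi R\sum_i\beta_i\leq cL/B^6\leq\ln2$. By optional stopping, $S$
reaches $R^2/100$ with probability at most
\[
2\exp(-\chi R^2/200)=2e^{-5L}\leq2K^{-5}.
\]
There are at most $K$ clouds, so the ideal run fails with probability at most $2K^{-4}$.

We return to the real run, for any $k\leq d$. The hypotheses of Fact~2 fail with probability at most
$cKL\cdot K^{-3}$. The same bound holds for the probability that some result in Stage~3 has to be
replaced by the exact value. Since $\E2^\ell\leq L+1$, the run is abandoned with probability at most
$1/100$. Hence a run has error at most $\Delta/3$ with probability at least $\frac34$. Repetition
gives error at most $\Delta$ with probability at least $1-K^{-3}$. This closes the induction on $j$,
and proves the first assertion of Lemma~1.

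\medskip
We now bound the cost, with no assumption of admissibility. Let $\Gamma_j$ be the supremum of
${\rm cost}/\nu$ over all tasks for $A_k$ with $1/K\leq\nu\leq nK^{-jq/(2p)}$. For $\nu\leq1$ this
ratio is at most $K$. In particular $\Gamma_{j_*}\leq K$.

Let $\nu>1$. By (\ref{size}), a call of level $l$ has size at least $1/K$ and cost at most
$2^lB^6\Gamma_{j+1}\nu/K$. Give such a call the weight $2^l$. The total weights in one run are
bounded as follows.
\begin{itemize}
\item Stage~1 has weight $(k+1)K$.
\item In Stage~2, a sum (\ref{block}) with $2^l\leq|G|$ takes $cL|G|2^{-l}$ executions of a
procedure of weight at most $2^{l+1}$. Since $\sum_G|G|=(L+1)K$, the stage has weight at most
$cKL^3$.
\item In Stage~3, a correction has weight at most $2^{\ell+1}$. By the rule for abandoning a run,
the stage has weight at most $cKL$.
\end{itemize}
There are $cL$ runs, so the total weight is at most $cKL^4\leq KB^6$. In addition, the predictions
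apply $A_{k+1}$ at most $cKL^3$ times. By (\ref{size}) and the lemma for $k+1$, each application
costs at most $B\nu$. As $cKL^3B\leq K^2$, we get
\[
\Gamma_j\leq B^{12}\Gamma_{j+1}+K^2,\qquad\mbox{whence}\qquad
\Gamma_0\leq2K^2B^{12j_*}\leq B_k .
\]
Lemma~1 is proved.

\medskip
It remains to deduce Theorem~1. After enlarging the number $n$ of that theorem by a bounded factor,
we may assume that it is a power of two and that $n\geq n_0$. Put
\[
\Delta=\frac{n^{-p}}{3(\log n+1)},\qquad n'=3n(\log n+1),
\]
and use $A_0$ with the basic parameter $n'$. Let $\tilde z_0$ be the normalized initial value. For
$i=1,\dots,n$, let $i^-$ be obtained from $i$ by changing its lowest nonzero binary digit to zero.
Compute $\tilde z_i$ by applying $A_0$ on $[i^-/n,i/n]$, with initial value $\tilde z_{i^-}$ and
accuracy $\Delta$. Use repetition with failure probability $\delta/n$.

The sizes of these tasks lie in $[1,n']$, so all of them are admissible. Each $\tilde z_i$ is reached
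from $\tilde z_0$ through at most $\log n+1$ tasks. By (\ref{flow}), all $\tilde z_i$ have error at
most $n^{-p}$ with probability at least $1-\delta$. One step from $\tilde z_i$ on each interval
$[i/n,(i+1)/n]$ then gives a function with uniform error at most $2n^{-p}$. In the original
variables the error is at most $2Me^{\mu T}(T/n)^p$, which is assertion (i).

The intervals $[i^-/n,i/n]$ have total length at most $\log n+1$. By Lemma~1 and (\ref{rel}), the
number of queries is at most
\[
c\,\omega(n')^c\,n'(\log n+1)\log(n/\delta)\leq n\,\omega(n)^{C_2}\log(1/\delta).
\]
This is assertion (ii), and the proof of Theorem~1 is complete.

\section{Final remarks}

We have found the quantum complexity of one-sided Lipschitz initial-value problems up to a
subpolynomial factor, for every $q>0$ and jointly in $\e$ and $T$. Three points carry the proof:
\begin{itemize}
\item a pair of trajectories that hardly contracts gives a nearly linear coordinate, in which local
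errors can be summed by quantum mean estimation (Facts~2 and~3);
\item the variance of a corrected move is controlled by the contraction of that pair, so the noise
does not accumulate (Fact~4);
\item there are at most $d$ independent directions, so the induction ends after $d+1$ algorithms.
\end{itemize}
Only (\ref{flow}) was used. The upper bound thus applies to any nonexpansive flow in Euclidean
$\rr^d$ with a one-step method of local order $p>1$ that can be run in superposition.

To summarize, let $N=T\e^{-1/(q+1)}$ and let $\mu T$ be bounded. Taylor's method costs
$O(N^{1+1/q})$, every randomized method costs $\Omega(N^{1+1/(2q+1)})$, and the quantum complexity
is $N^{1+o(1)}$.

The result has limits. For $q\geq1$ on a fixed interval, our exponent is the one already found in
\cite{K06}; what is new is the range $0<q<1$ and the dependence on $T$. As in \cite{K06}, only queries
are counted. The dimension is fixed, and the constants grow rapidly with it. We do not know whether
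the factor $\omega(N)^{c_2}$ in Theorem~2 can in general be replaced by a power of $\log N$.

\begin{thebibliography}{99}\small

\bibitem{An} D. An, N. Linden, J.-P. Liu, A. Montanaro, C. Shao, J. Wang, Quantum-accelerated
multilevel Monte Carlo methods for stochastic differential equations in mathematical finance,
{\it Quantum} 5 (2021), 481.

\bibitem{BBCMW} R. Beals, H. Buhrman, R. Cleve, M. Mosca, R. de Wolf, Quantum lower bounds by
polynomials, {\it J. ACM} 48 (2001), 778--797.

\bibitem{BHSW} J. Blanchet, Y. Hamoudi, M. Szegedy, G. Wang, Quantum speedup of non-linear Monte
Carlo problems, arXiv:2502.05094.

\bibitem{BFP} T. Bochacik, B. Fober, P. Przyby{\l}owicz, On the performance of the randomized Euler
scheme for nonlinear ODEs under inexact information, arXiv:2611.29048.

\bibitem{BHMT} G. Brassard, P. H{\o}yer, M. Mosca, A. Tapp, Quantum amplitude amplification and
estimation, {\it Contemp. Math.} 305 (2002), 53--74.

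\bibitem{BGP} Yu. Burago, M. Gromov, G. Perelman, A. D. Alexandrov spaces with curvature bounded
below, {\it Russian Math. Surveys} 47:2 (1992), 1--58.

\bibitem{Daun} T. Daun, On the randomized solution of initial value problems, {\it J. Complexity} 27
(2011), 300--311.

\bibitem{EKKL} M. Eisenmann, M. Kov\'acs, R. Kruse, S. Larsson, On a randomized backward Euler
method for nonlinear evolution equations with time-irregular coefficients, {\it Found. Comput.
Math.} 19 (2019), 1387--1430.

\bibitem{FGGS} E. Farhi, J. Goldstone, S. Gutmann, M. Sipser, Limit on the speed of quantum
computation in determining parity, {\it Phys. Rev. Lett.} 81 (1998), 5442--5444.

\bibitem{H02} S. Heinrich, Quantum summation with an application to integration, {\it J. Complexity}
18 (2002), 1--50.

\bibitem{HM} S. Heinrich, B. Milla, The randomized complexity of initial value problems,
{\it J. Complexity} 24 (2008), 77--88.

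\bibitem{K04} B. Kacewicz, Randomized and quantum algorithms yield a speed-up for initial-value
problems, {\it J. Complexity} 20 (2004), 821--834.

\bibitem{K05} B. Kacewicz, Improved bounds on the randomized and quantum complexity of initial-value
problems, {\it J. Complexity} 21 (2005), 740--756.

\bibitem{K06} B. Kacewicz, Almost optimal solution of initial-value problems by randomized and
quantum algorithms, {\it J. Complexity} 22 (2006), 676--690.

\bibitem{LiAn} Y. Li, D. An, Fast-forwarding quantum algorithms for weakly nonlinear dissipative
differential equations and beyond, arXiv:2608.25822.

\bibitem{Liu} J.-P. Liu, H. Kolden, H. Krovi, N. Loureiro, K. Trivisa, A. Childs, Efficient quantum
algorithm for dissipative nonlinear differential equations, {\it Proc. Natl. Acad. Sci. USA} 118
(2021), e2026805118.

\bibitem{Mon} A. Montanaro, Quantum speedup of Monte Carlo methods, {\it Proc. R. Soc. A} 471 (2015),
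20150301; arXiv:1504.06987.

\bibitem{Novak} E. Novak, Quantum complexity of integration, {\it J. Complexity} 17 (2001), 2--16.

\bibitem{RG} C.-H. Rhee, P. W. Glynn, Unbiased estimation with square root convergence for SDE
models, {\it Oper. Res.} 63 (2015), 1026--1043.

\bibitem{SWB} Y. Sun, G. Wang, J. Blanchet, Optimal quantum speedups for repeatedly nested
expectation estimation, arXiv:2602.08120.

\end{thebibliography}

\end{document}
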